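\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\mo}{o}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rs}{{\restriction}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Extender Based Magidor-Radin Forcing without Trees]
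{Supercompact Extender Based Magidor-Radin Forcing without Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Merimovich's theorem on Magidor-Radin forcing with extenders of supercompact type.
\end{abstract}
\maketitle

\section{Introduction}

Gitik and Magidor \cite{GitikMagidor} showed how to base Prikry forcing on an extender. Merimovich combined their method with the forcing notions of Magidor \cite{Magidor} and Radin \cite{Radin} in \cite{M03,M11a}, carried it to extenders with highly closed ultrapowers in \cite{M11b}, and joined the two lines in \cite{M16}. The last construction is the extender analogue of supercompact Radin forcing \cite{FW,Krueger}; see \cite{GitikMerimovich} for applications to HOD. Here we give a shorter proof of the main theorem of \cite{M16}.

We first recall the terminology. An extender $E$ is a directed system of ultrafilters and projections, with ultrapower embedding $j_E\colon V\to M_E$. It is \emph{$\lambda$-directed} if the system is $\lambda$-directed and $M_E$ is closed under sequences of length less than $\lambda$. A sequence $\vec E=\seq{E_\xi\mid\xi<\mo(\vec E)}$ of $\lambda$-directed extenders with a common critical point $\kappa$ is \emph{Mitchell increasing} if $\vec E\rs\xi\in M_{E_\xi}$ for each $\xi$. The cardinal $\lambda=\lambda(\vec E)$ is part of the data. We keep two assumptions which belong to the setting of \cite{M16}. One is that $\lambda$ is regular and above $\kappa$. The other is
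\begin{equation}\label{eq:below}
\sup_{\zeta<\xi}j_{E_\zeta}(\kappa)<j_{E_\xi}(\kappa)\qquad(\xi<\mo(\vec E)),
\end{equation}
without which the one point extensions of that paper would not be conditions in the sense of its Definition 3.3.

The class $\ES$ of extender sequences consists of pairs $\bar\nu=\seq{\tau,\vec e\,}$ of an ordinal and a possibly empty Mitchell increasing sequence. It is ordered by the first coordinate, which for us is always the critical point $\crit\bar\nu$. The values $\mo(\bar\nu)$ and $\lambda(\bar\nu)$ are those of $\vec e$.

\begin{theorem*}[Merimovich]
Assume the GCH. Let $\vec E$ be a nonempty Mitchell increasing sequence, $\kappa=\crit\vec E$ and $\lambda=\lambda(\vec E)$. Suppose $\lambda,\epsilon\le j_{E_0}(\kappa)$, and $\theta^{<\kappa}<\lambda$ for all $\theta<\lambda$. Then some forcing notion adds a set $G^\kappa\subseteq\ES$ such that $G^\kappa\cup\{\seq{\kappa,\vec E}\}$ is increasing and the following hold in the extension. Let $\bar\nu$ be a member of this union with $o=\mo(\bar\nu)>0$, and let $\tau=\crit\bar\nu$.
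\begin{enumerate}
\item The critical points of the members of $G^\kappa$ below $\bar\nu$ form a club in $\tau$.
\item Both $\tau$ and $\lambda(\bar\nu)$ remain cardinals, and $\tau^+=\lambda(\bar\nu)$.
\item $\cf\tau=\cf o$ if $o<\tau$ is an infinite regular cardinal of $V$.
\item (Gitik) $\cf\tau=\omega$ if $\tau\le o<\lambda(\bar\nu)$ and $\cf^Vo\ge\tau$.
\item $\cf\tau=\cf o$ if $\tau\le o<\lambda(\bar\nu)$ and $\omega\le\cf^Vo<\tau$.
\item $\cf\tau=\omega$ if $o=\tau$.
\item $\tau$ is regular if $o=\lambda(\bar\nu)$.
\item $\tau$ is measurable if $o=(\lambda(\bar\nu)^{++})^V$.
\item $2^\tau=\max\{\lambda(\bar\nu),|\epsilon(\bar\nu)|\}$.
\end{enumerate}
\end{theorem*}

In (9), $\epsilon(\bar\nu)$ is $\epsilon$ at the top, and at a lower point it is the local value of this parameter. (In \cite{M16} it is written $\epsilon$ everywhere, but the examples there use the local value.) A successor $o<\lambda(\bar\nu)$ gives $\cf\tau=\omega$, which we also prove.

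Our forcing collapses only the cardinals in the intervals $(\crit\bar\nu,\lambda(\bar\nu))$, except in two cases:
\[
\text{(E1)}\quad \cf|\epsilon|<\lambda<|\epsilon|,\qquad\qquad
\text{(E2)}\quad \mo(\vec E)=\lambda^{++}\le\epsilon .
\]
In these cases we obtain the statement above by also collapsing $\epsilon$ to $\lambda$, whereas the forcing of \cite{M16} preserves the cardinals above $\lambda$. In case (E1), K\"onig's theorem shows that (2) and (9) cannot hold unless $|\epsilon|$ is collapsed. In case (E2) the proof of (8) in \cite[Claim 5.10]{M16} breaks down. It needs a repeat point, and there is none: in the notation of that paper, if $\rho\in d$ then $\{\nu\mid\mathring\nu(\rho)=\mo(\nu)\}$ belongs to $E_\xi(d)$ only for $\xi=\rho$. For our forcing without the collapse, $\kappa$ is then provably not measurable (Remark \ref{rem:sharp}). We do not settle whether some other forcing handles (E2) without a collapse. Where the same obstruction occurs at a lower point, $G^\kappa$ records a truncated sequence. Theorem \ref{thm:exact} describes the extension for every $\epsilon$ with none of these adjustments.

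The proof in \cite{M16} analyses dense sets through internally approachable submodels, trees of measure one sets, and functions attaching conditions to the nodes of such trees. We use none of these. In our variant of the forcing a coordinate holds a single ordinal, which a one point extension overwrites. The top of a condition then depends only on the last point added, and three short lemmas suffice. Lemma \ref{lem:reduce} gives the preservation of $\lambda$ and the upper bound on $2^\kappa$. Lemmas \ref{lem:glue} and \ref{lem:reach} give a criterion for a dense set to be reachable by direct extensions, and both the Prikry property and the regularity of $\kappa$ are instances of it. Unlike the original, the variant adds Cohen sets at the successor points of the club.

Much is borrowed. The measures $E_\xi(d)$ and the design of the forcing are Merimovich's. Overwriting a Cohen function and passing its old values down comes from Gitik's forcing with overlapping extenders \cite{Gitik19}, as developed in \cite{Jir,GitikJir}. Lemma \ref{lem:reduce} is the combinatorial content of the properness lemma of \cite{M16}. Lemma \ref{lem:glue} is the classical three set argument for Radin forcing \cite{Gitik10}, also used in \cite{M16}. The argument for (4) is Gitik's, and the use of a repeat point for (8) goes back to \cite{Radin,Mitchell}. The absence of repeat points in short measure sequences is discussed in \cite{BZ}. What we add is the criterion of Lemma \ref{lem:reach} and the reduction of the theorem to these lemmas.

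Section \ref{sec:ext} puts the extenders in a convenient form and introduces the measures. Section \ref{sec:forcing} defines the forcing and treats the cardinals above $\kappa$. Section \ref{sec:dense} proves the criterion for dense sets. Section \ref{sec:kappa} determines the properties of $\kappa$ and concludes the proof. Only basic facts on forcing and ultrapowers are assumed.

\section{Directed extenders and normality}\label{sec:ext}

The GCH holds in $V$ throughout.

\begin{definition}
A \emph{system} is a tuple $u=\seq{\kappa,\lambda,\epsilon,\vec E}$ such that:
\begin{enumerate}
\item $\kappa$ is inaccessible, $\lambda$ is regular, $\kappa<\lambda\le\epsilon$, and $\theta^{<\kappa}<\lambda$ for all $\theta<\lambda$.
\item $\vec E=\seq{E_\xi\mid\xi<\mo(u)}$ is a possibly empty sequence of $\lambda$-directed extenders with critical point $\kappa$, whose ultrafilters live on sets of size less than $\lambda$. Their embeddings are denoted $j_\xi\colon V\to M_\xi$.
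\item For $\xi<\mo(u)$, the tuple $u\rs\xi=\seq{\kappa,\lambda,\epsilon,\vec E\rs\xi}$ belongs to $j_\xi(V_\kappa)$.
\end{enumerate}
The parameters of a system $v$ are written $\kappa_v,\lambda_v,\epsilon_v$.
\end{definition}

\begin{claim}\label{cl:abs}
In $M_\xi$, $u\rs\xi$ is a system with embeddings $j_\zeta\rs M_\xi$, $\zeta<\xi$.
\end{claim}
\begin{proof}
By closure, $M_\xi$ contains every function into $M_\xi$ from the underlying set of an ultrafilter of $E_\zeta$. So its internal ultrapower by $E_\zeta$ is $j_\zeta\rs M_\xi\colon M_\xi\to j_\zeta(M_\xi)$. The target includes $j_\zeta(V_\kappa)$. It is closed under sequences of length less than $\lambda$, because $M_\zeta$ is so closed and $M_\zeta$ sees that $j_\zeta(M_\xi)$ is.
\end{proof}

\begin{lemma}\label{lem:system}
If $\vec E$ is as in the main theorem and $\lambda\le\epsilon\le j_{E_0}(\kappa)$, then there is a system of length $\mo(\vec E)$ with parameters $\kappa,\lambda,\epsilon$.
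\end{lemma}
\begin{proof}
Fix $\xi$ and write $j=j_{E_\xi}$. For $x\subseteq j(V_\kappa)$ with $|x|<\lambda$, the function $\sigma_x=(j\rs x)^{-1}$ lies in $M_{E_\xi}$. It is the seed of an ultrafilter on the set of partial functions from $x$ to $V_\kappa$ of size less than $\kappa$, and this set has size less than $\lambda$. With the restriction maps these ultrafilters form a $\lambda$-directed system $E'_\xi$. Its ultrapower is the transitive collapse of the elementary submodel $H$ of all values $j(h)(\sigma_x)$. Each $a\in j(V_\kappa)$ equals $\sigma_{\{a\}}(j(a))$ and so is in $H$. Hence $j_{E'_\xi}(V_\kappa)=j(V_\kappa)$, and the critical point is $\kappa$. Also $H$ is closed under sequences of length $\theta<\lambda$, since $\seq{j(h_i)(\sigma_{x_i})\mid i<\theta}$ is definable from $j(\seq{h_i,x_i\mid i<\theta})$ and $\sigma_x$, where $x=\theta\cup\bigcup_ix_i$.

Let $\zeta<\xi$. The model $M_{E_\xi}$ contains the ultrafilters of $E_\zeta$, hence all subsets of their underlying sets. So it contains all functions from these sets into transitive sets of size less than $\lambda$, as such a function is given by its fibres. Thus it computes $j_{E_\zeta}\rs H_\lambda$ from $E_\zeta$, uniformly in $\zeta$. This map determines $E'_\zeta$, as one sees by enumerating each $x$. Therefore $\vec E'\rs\xi\in M_{E_\xi}$, and its rank is below $j(\kappa)$ by \eqref{eq:below}.

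Only the inequality $\epsilon<j_{E'_0}(\kappa)$ may still fail. Replace each ultrafilter of $E'_0$ by its square. If $i\colon V\to N$ was the old embedding, the new one is $i\circ i\colon V\to i(N)$. The model $i(N)$ has the required closure, and $i(i(\kappa))>i(\kappa)\ge\epsilon$. The later ultrapowers compute the new extender from the old one, so nothing else is disturbed.
\end{proof}

From now on $u=\seq{\kappa,\lambda,\epsilon,\vec E}$ is an arbitrary system. Whatever we define or prove for $u$ applies to all systems, in $V$ and in the models $M_\xi$.

\begin{definition}
A \emph{domain} of $u$ is a set $d\subseteq[\kappa,\epsilon)$ with $|d|<\lambda$. An \emph{object} on $d$ consists of a system $u_\nu\in V_\kappa$ and a bijection $\nu$ from a subset of $d$ onto a domain of $u_\nu$. We denote the object by $\nu$, and write $\kappa_\nu,\lambda_\nu,\epsilon_\nu,\mo(\nu)$ for the parameters and the length of $u_\nu$. Restricting $\nu$ does not change $u_\nu$. The set of objects on $d$ is $\OB(d)$.

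Put $\mu<\nu$ if $\dom\mu\subseteq\dom\nu$ and $u_\mu\in V_{\kappa_\nu}$. In this case $\mu\dn\nu$ is the function $\mu\circ\nu^{-1}$ together with the system $u_\mu$. For $A\subseteq\OB(d)$ let $A\dn\nu=\{\mu\dn\nu\mid\mu\in A,\ \mu<\nu\}$.
\end{definition}

Objects have size less than $\kappa$, so $|\OB(d)|<\lambda$. The map $\mu\mapsto\mu\dn\nu$ is an order isomorphism from the objects below $\nu$ onto the objects of $u_\nu$ on $\ran\nu$.

For $\xi<\mo(u)$ let $\mc_\xi(d)$ be the function $(j_\xi\rs d)^{-1}$ together with the system $u\rs\xi$. By Claim \ref{cl:abs} it belongs to $j_\xi(\OB(d))$, so
\[
E_\xi(d)=\{X\subseteq\OB(d)\mid\mc_\xi(d)\in j_\xi(X)\}
\]
is a $\kappa$-complete ultrafilter. A set is \emph{large} if it lies in every $E_\xi(d)$, and \emph{positive} if it lies in some $E_\xi(d)$. Thus a set is not positive exactly when its complement is large. If $\mo(u)=0$ then every set is large.

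\begin{claim}\label{cl:normal}
\leavevmode
\begin{enumerate}
\item The members of $j_\xi(\OB(d))$ below $\mc_\xi(d)$ are the $j_\xi(\mu)$, $\mu\in\OB(d)$. Moreover $j_\xi(A)\dn\mc_\xi(d)=A$ for each $A\subseteq\OB(d)$.
\item For $\mu\in\OB(d)$, $\alpha\in d$ and $\beta<\kappa$, the set of $\nu>\mu$ with $\alpha\in\dom\nu$ and $\kappa_\nu>\beta$ is large.
\item Let $A_{\vec\mu}$ be large for each finite sequence $\vec\mu$ from $\OB(d)$. Then so is their \emph{diagonal intersection}, the set of $\nu$ such that $\nu\in A_{\vec\mu}$ whenever all terms of $\vec\mu$ are below $\nu$.
\item If $d\subseteq e$, then $X\in E_\xi(d)$ iff $\{\nu\in\OB(e)\mid\nu\rs d\in X\}\in E_\xi(e)$.
\item The domains, objects and measures of $u\rs\xi$ are the same in $M_\xi$ as in $V$.
\end{enumerate}
\end{claim}
\begin{proof}
If $\mu<\mc_\xi(d)$ then $u_\mu\in V_\kappa$, $|\mu|<\kappa$ and $\dom\mu\subseteq j_\xi''d$. So $\mu=j_\xi(\mu')$, where $\mu'=\mu\circ(j_\xi\rs d)=\mu\dn\mc_\xi(d)$. Conversely $j_\xi(\mu')<\mc_\xi(d)$ for every $\mu'\in\OB(d)$. This proves (1), and (2) and (3) follow by testing $\mc_\xi(d)$. Item (4) holds because $\mc_\xi(e)\rs j_\xi(d)=\mc_\xi(d)$. Item (5) follows from Claim \ref{cl:abs} and the closure of $M_\xi$.
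\end{proof}

\section{The forcing notion}\label{sec:forcing}

\begin{definition}
A \emph{block} of $u$ is a triple $b=\seq{u,f,A}$, where $f\colon d\to\kappa$ for a domain $d$, and $A\subseteq\OB(d)$ is large. A block $\seq{u,g,B}$ is a \emph{direct extension} ($\le^*$) of $b$ if $g\supseteq f$ and $\nu\rs d\in A$ for each $\nu\in B$. We put $b\rs\xi=\seq{u\rs\xi,f,A}$ for $\xi\le\mo(u)$.
\end{definition}

By Claim \ref{cl:normal}(4), fewer than $\kappa$ blocks of $u$ with pairwise compatible functions have a common direct extension. In particular $\le^*$ is $\kappa$-closed on the blocks of $u$.

\begin{definition}
For $b=\seq{u,f,A}$ and $\nu\in\OB(d)$, let $f\oplus\nu$ agree with $\nu$ on $\dom\nu$ and with $f$ on the rest of $d$. Put
\[
b_{\nu\dn}=\seq{u_\nu,\ f\circ\nu^{-1},\ A\dn\nu},\qquad
b_{\nu\up}=\seq{u,\ f\oplus\nu,\ \{\mu\in A\mid\mu>\nu\}},
\]
and $b_{\seq\nu}=\seq{b_{\nu\dn},b_{\nu\up}}$. We say that $\nu$ \emph{fits} $b$ if $\nu\in A$ and $b_{\nu\dn}$ is a block. Passing from $b$ to $b_{\seq\nu}$ is then called \emph{splitting} $b$ by $\nu$.
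\end{definition}

\begin{claim}\label{cl:split}
\leavevmode
\begin{enumerate}
\item $j_\xi(b)_{\mc_\xi(d)\dn}=b\rs\xi$. Hence the objects fitting $b$ form a large set.
\item If $c\le^*b$ and $\nu$ fits $c$, then $\nu\rs d$ fits $b$, and $c_{\seq\nu}\le^*b_{\seq{\nu\rs d}}$ in both coordinates.
\item If $\mu<\nu$ then $(b_{\nu\dn})_{\seq{\mu\dn\nu}}=\seq{b_{\mu\dn},(b_{\mu\up})_{\nu\dn}}$ and $(b_{\mu\up})_{\nu\up}=b_{\nu\up}$.
\item Suppose $b_{\nu\dn}$ is a block. The objects fitting it are the $\mu\dn\nu$ with $\mu<\nu$ fitting $b$. The objects fitting $b_{\nu\up}$ are the $\sigma>\nu$ fitting $b$.
\end{enumerate}
\end{claim}
\begin{proof}
Item (1) follows from Claim \ref{cl:normal}(1),(5). For (2), if $\mu<\nu$ then $\mu\rs d<\nu\rs d$, and $(\mu\rs d)\dn(\nu\rs d)$ is the restriction of $\mu\dn\nu$ to $\ran(\nu\rs d)$. So $A\dn(\nu\rs d)$ is large by Claim \ref{cl:normal}(4), and the required inclusions hold. Item (3) follows from $\dom\mu\subseteq\dom\nu$ and $(\mu\nu^{-1})^{-1}=\nu\mu^{-1}$, and it gives the first half of (4). For the second half let $\sigma>\nu$. The functions of $b_{\sigma\dn}$ and $(b_{\nu\up})_{\sigma\dn}$ differ only at points where both are below $\kappa_\sigma$, and their sets agree above $\nu\dn\sigma$. So one is a block iff the other is.
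\end{proof}

\begin{definition}
A condition in $\PP_u$ is a nonempty finite sequence of blocks ending with a block of $u$, subject to the following. If a block of $v$ is followed by $\seq{w,f,A}$, then $v\in V_{\kappa_w}$, and $v\in V_{\kappa_\nu}$ for each $\nu\in A$. Direct extension is defined blockwise. We put $q\le p$ if $q$ is obtained from $p$ by finitely many direct extensions and splittings of blocks.
\end{definition}

We identify a block with the condition consisting of it alone. In the notation $s\cat b$, the block $b$ is the top one and $s$ may be empty. Put $(s\cat b)\rs\xi=s\cat(b\rs\xi)$. By Claim \ref{cl:normal}(5), $\PP_{u\rs\xi}$ is the same in $M_\xi$ as in $V$. If $\tau$ is inaccessible and $v\in V_\tau$, then $\PP_v\in V_\tau$. Each step of an extension acts on separate blocks, so for a condition $s\cat q$ with $s\in\PP_v$ the forcing factors:
\begin{equation}\label{eq:factor}
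\PP_u/(s\cat q)\cong\PP_v/s\times\PP_u/q .
\end{equation}

If $\vec\nu$ is a finite increasing sequence of objects fitting $b$, let $b_{\seq{\vec\nu}}$ be the result of splitting by its terms in turn. By Claim \ref{cl:split}(3),(4) the splittings can be made in any order. The top block of the result is $b_{\nu\up}$, where $\nu$ is the last term.

\begin{lemma}\label{lem:trace}
If $q\le b$ then $q\le^*b_{\seq{\vec\nu}}$ for a unique $\vec\nu$, called the \emph{trace} of $q$ over $b$. Extending $q$ only adds terms to its trace.
\end{lemma}
\begin{proof}
Suppose $q\le^*b_{\seq{\vec\nu}}$, and split the $k$-th block of $q$ by $\sigma$. By Claim \ref{cl:split}(2), a restriction of $\sigma$ fits the $k$-th block of $b_{\seq{\vec\nu}}$. By Claim \ref{cl:split}(4) this restriction is $\mu\dn\nu_k$ (or $\mu$, for the top block), where $\mu$ fits $b$ and can be inserted into $\vec\nu$ at place $k$. The new condition is a direct extension of $b$ split by the enlarged sequence. This proves existence and, given uniqueness, the last assertion.

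For uniqueness let $\nu$ be the last term and $g$ the top function of $q$. Then $u_\nu$ is the system of the penultimate block of $q$. Since $f(\alpha)<\kappa_\nu\le\nu(\alpha)$ on $\dom\nu$, the function $\nu$ is the restriction of $g$ to $\{\alpha\in d\mid g(\alpha)\ne f(\alpha)\}$. Now drop the top block and apply induction to $b_{\nu\dn}$.
\end{proof}

Let $G\subseteq\PP_u$ be generic. Let $\cG$ be the set of systems of non-top blocks occurring in $G$, and let $C=\{\kappa_v\mid v\in\cG\}$. By \eqref{eq:factor}, for $v\in\cG$ the initial segments of members of $G$ which lie in $\PP_v$ generate a generic $G_v\subseteq\PP_v$. Its systems are the members of $\cG$ below $v$.

For $p=s\cat b\in G$, let $\Gamma_p$ be the union of the traces over $b$ of the conditions in $G$ below $p$. It is a chain of objects, with one member for each system of $\cG$ above $s$. The proof of Lemma \ref{lem:trace} shows that these chains cohere:
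\begin{itemize}
\item[(C1)] If $q\le p$ is in $G$, then $\{\nu\rs d\mid\nu\in\Gamma_q\}$ is a final segment of $\Gamma_p$.
\item[(C2)] If $\nu\in\Gamma_p$, then $\{\mu\dn\nu\mid\mu\in\Gamma_p,\ \mu<\nu\}$ is the chain of $G_{u_\nu}$ determined by $s\cat b_{\nu\dn}$.
\end{itemize}

\begin{claim}\label{cl:club}
Assume $\mo(u)>0$. Then $C$ is a club in $\kappa$, and its limit points are the $\kappa_v$ with $v\in\cG$ and $\mo(v)>0$. Every large set in $V$ includes a nonempty final segment of $\Gamma_p$, and every positive set in $V$ meets $\Gamma_p$ cofinally.
\end{claim}
\begin{proof}
We can shrink the top set of a condition so that it projects into a given large set. We can also split the top block by an object which projects into a given positive set and has $\kappa_\nu$ as high as we like. By density this gives the last sentence and the unboundedness of $C$. The same applies to $G_v$ if $\mo(v)>0$. If $\mo(v)=0$ we can shrink the set of a $v$-block to $\emptyset$, so $\kappa_v$ is not a limit point. Finally, suppose $\tau<\kappa$ is not the critical point of a block of a given condition. Shrinking the set of the first block above $\tau$ to objects with $\kappa_\nu>\tau$ forces that $\tau$ is not a limit point of $C$.
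\end{proof}

We turn to the cardinals above $\kappa$.

\begin{claim}\label{cl:cc}
$\PP_u$ has the $\lambda^+$-cc. If $\mo(u)>0$, then every $\theta<\lambda$ has size at most $\kappa$ in $V[G]$.
\end{claim}
\begin{proof}
There are at most $\kappa$ lower parts $s$, and $\lambda^{<\lambda}=\lambda$. By the $\Delta$-system lemma, any $\lambda^+$ conditions include two with the same lower part and compatible top functions, and these are compatible. Next, by density the top domain $d$ of some $p\in G$ has size at least $|\theta|$. By Claim \ref{cl:club}, $d=\bigcup_{\nu\in\Gamma_p}\dom\nu$, a union of at most $\kappa$ sets of size less than $\kappa$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $D_i\subseteq\PP_u$ be open for $i<\kappa$. Every block $b$ of $u$ has a direct extension $c$ with the following property. Whenever $\nu$ fits $c$, $i\le\kappa_\nu$, $s\in\PP_{u_\nu}$, and $s\cat c'\in D_i$ for some $c'\le^*c_{\nu\up}$, then $s\cat c_{\nu\up}\in D_i$.
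\end{lemma}
\begin{proof}
For $s\in V_\kappa$ and $i<\kappa$ let $O_{s,i}$ be the set of functions $h$ such that $s\cat\seq{u,h,B}\in D_i$ for some $B$. It is closed under extension. Call $h$ \emph{settled} if it belongs to each $O_{s,i}$ which contains an extension of $h$. The functions of blocks are closed under increasing unions of length less than $\lambda$, and there are only $\kappa$ sets $O_{s,i}$. So every function has a settled extension, and extensions of settled functions are settled.

Build a continuous increasing chain $\seq{f_\eta\mid\eta\le\kappa}$, starting with the function of $b$, such that $f_{\eta+1}\oplus\nu$ is settled for all $\nu\in\OB(\dom f_\eta)$. To get $f_{\eta+1}$, run through these fewer than $\lambda$ objects $\nu$. At each step, if $h$ is the current function, extend $h\oplus\nu$ to a settled function and add its new coordinates to $h$. Put $g=f_\kappa$. An object on $\dom g$ is an object on some $\dom f_\eta$ with $\eta<\kappa$. Hence $g\oplus\nu$ is settled for every $\nu\in\OB(\dom g)$.

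For each such $\nu$ there are fewer than $\kappa$ pairs $s\in\PP_{u_\nu}$, $i\le\kappa_\nu$. So one large set $B_\nu$ witnesses $g\oplus\nu\in O_{s,i}$ for all those pairs for which it holds. Take $c=\seq{u,g,B}\le^*b$ with $B$ inside the diagonal intersection of the $B_\nu$. If $s\cat c'\in D_i$ as in the statement, then $g\oplus\nu$ has an extension in $O_{s,i}$, and so belongs to $O_{s,i}$. The set of $c_{\nu\up}$ is included in $B_\nu$, so $s\cat c_{\nu\up}\in D_i$.
\end{proof}

Put $\chi=\chi_u=(|\epsilon|^{<\lambda})^V$. This is $|\epsilon|$ if $\cf|\epsilon|\ge\lambda$, and $|\epsilon|^+$ otherwise. There are at most $\chi$ pairs $\seq{d,A}$ with $A\subseteq\OB(d)$, and $|\PP_u|\le\chi=\chi^{<\lambda}$.

\begin{corollary}\label{cor:power}
If $\mo(u)>0$, then in $V[G]$ we have $|\kappa|^+=\lambda$ and $2^\kappa=\chi$.
\end{corollary}
\begin{proof}
Let $\dot h$ name a function from $\kappa$ to the ordinals, and let $D_i$ be the set of conditions deciding $\dot h(i)$. By density some $p\in G$ has a top block $c$ as in Lemma \ref{lem:reduce}. The set
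\[
R=\{s\cat c_{\nu\up}\mid\nu\text{ fits }c,\ s\in\PP_{u_\nu}\}
\]
has size less than $\lambda$. Given $i$, pick $q\le p$ in $G\cap D_i$ whose trace over $c$ has a last term $\nu$ with $\kappa_\nu\ge i$. Then $q=s\cat c'$ with $c'\le^*c_{\nu\up}$, and so $s\cat c_{\nu\up}\in G\cap R\cap D_i$. Thus $\dot h^G$ is computed from $G$ and the ground model set
\[
\{\seq{r,i,\gamma}\mid r\in R,\ r\Vdash\dot h(i)=\gamma\},
\]
which has size less than $\lambda$. It follows that $\dot h^G$ is not onto $\lambda$, so $|\kappa|^+=\lambda$ by Claim \ref{cl:cc}. Counting these sets for two valued functions gives $2^\kappa\le\chi$.

For $\alpha\in[\kappa,\epsilon)$ choose $p\in G$ with $\alpha$ in its top domain, and put
\[
g_\alpha=\{\seq{\kappa_\nu,\nu(\alpha)}\mid\nu\in\Gamma_p,\ \alpha\in\dom\nu\}\subseteq\kappa\times\kappa .
\]
Objects are injective. So by (C1) and Claim \ref{cl:club}, if $\alpha\ne\beta$ then $g_\alpha$ and $g_\beta$ are defined and differ at all large points of $C$. Hence $2^\kappa\ge|\epsilon|$. If $\cf^V|\epsilon|<\lambda$, then $\cf|\epsilon|\le\kappa$ in $V[G]$, and K\"onig's theorem gives $2^\kappa\ge|\epsilon|^+$.
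\end{proof}

\section{Dense open sets and large sets}\label{sec:dense}

\subsection{Gluing along one measure}
Direct extensions of the lower halves of the splittings of a block can be absorbed into one direct extension of the block. The parameter $\zeta$ below is needed only for the regularity of $\kappa$.

\begin{lemma}\label{lem:glue}
Let $b=\seq{u,f,A}$ be a block with domain $d$. Let $X\in E_\xi(d)$ consist of objects fitting $b$, and let $r_\nu\le^*b_{\nu\dn}$ for $\nu\in X$. Then there is $c\le^*b$ such that, whenever $\xi<\zeta\le\mo(u)$, the set
$\{r_\nu\cat(b\rs\zeta)_{\nu\up}\mid\nu\in X\}$
is predense below $c\rs\zeta$ in $\PP_{u\rs\zeta}$.
\end{lemma}
\begin{proof}
Let $a=j_\xi(r)_{\mc_\xi(d)}$. By Claim \ref{cl:split}(1), $a=\seq{u\rs\xi,g,B}$ is a direct extension of $b\rs\xi$. Let $e=\dom g$ and define three subsets of $\OB(e)$:
\begin{align*}
Y&=\{\mu\mid\mu\text{ fits }a\},\\
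X'&=\{\nu\mid\nu\rs d\in X\text{ and }a_{\nu\dn}=r_{\nu\rs d}\},\\
Z&=\{\mu\mid X'\dn\mu\text{ is positive for }u_\mu\}.
\end{align*}
We have $Y\in E_\eta(e)$ for $\eta<\xi$, since $a$ is a block of $u\rs\xi$. We have $X'\in E_\xi(e)$, since $j_\xi(a)_{\mc_\xi(e)\dn}=a$. We have $Z\in E_\eta(e)$ for $\eta>\xi$, since $j_\eta(X')\dn\mc_\eta(e)=X'$. So $Y\cup X'\cup Z$ is large, and there is $c\le^*b$ with function $g$ whose set is included in this union.

Fix $\zeta$, and from now on write $b,c$ for $b\rs\zeta,c\rs\zeta$. Let $q\le c$ have trace $\vec\mu$, and let $\seq{\mu_i\mid i<k}$ be the longest initial segment of $\vec\mu$ inside $Y$. If $\mu_k$ does not exist, then $X'$ is positive for the system of the $k$-th block of $q$, because $\xi<\zeta$. If $\mu_k\in Z$, the same holds for $X'\dn\mu_k$. In either case some object fitting that block restricts to a member of this positive set. Splitting by it inserts a member of $X'$ into the trace at place $k$.

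So, extending $q$ if necessary, we may assume that $\mu_i\in Y$ for $i<k$ and that $\nu=\mu_k\in X'$. Put $\vec\sigma=\seq{\mu_i\dn\nu\mid i<k}$. Then $q=q^-\cat q^+$, where
\[
q^-\le^*(c_{\nu\dn})_{\seq{\vec\sigma}},\qquad q^+\le c_{\nu\up}\le^*b_{(\nu\rs d)\up}.
\]
By Claim \ref{cl:split}(4) the terms of $\vec\sigma$ also fit $a_{\nu\dn}=r_{\nu\rs d}$. The conditions $(a_{\nu\dn})_{\seq{\vec\sigma}}$ and $(c_{\nu\dn})_{\seq{\vec\sigma}}$ have the same systems and functions. So the first of them and $q^-$ have a common direct extension $t$. Now $t\cat q^+$ extends both $q$ and $r_{\nu\rs d}\cat b_{(\nu\rs d)\up}$.
\end{proof}

\subsection{Reaching a dense set by a direct extension}

\begin{definition}
An open set $D\subseteq\PP_u$ \emph{admits gluing} if the following holds for every condition $s\cat b$. Suppose $X$ is a positive set of objects fitting $b$, and for each $\nu\in X$ there is $r_\nu\le^*b_{\nu\dn}$ with $s\cat r_\nu\cat b_{\nu\up}\in D$. Then $s\cat c\in D$ for some $c\le^*b$.
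\end{definition}

\begin{lemma}\label{lem:reach}
If a dense open set $D$ admits gluing, then every block $b$ of $u$ has a direct extension in $D$.
\end{lemma}
\begin{proof}
We may assume that $b$ satisfies the conclusion of Lemma \ref{lem:reduce} with $D_i=D$ for all $i$. Call $\vec\mu$ \emph{good} if it is an increasing sequence of objects fitting $b$ and $b_{\seq{\vec\mu}}$ has a direct extension in $D$. We must show that the empty sequence is good.

Suppose $\vec\mu\cat\nu$ is good for a positive set of $\nu$, and write $b_{\seq{\vec\mu}}=t\cat b'$. Since $b'_{\nu\up}=b_{\nu\up}$, the choice of $b$ gives, for each such $\nu$, some $s_\nu\le^*t$ and $r_\nu\le^*b'_{\nu\dn}$ with $s_\nu\cat r_\nu\cat b'_{\nu\up}\in D$. There are fewer than $\kappa$ possibilities for $s_\nu$, so it is constant on a positive set. As $D$ admits gluing, $\vec\mu$ is good.

Thus if $\vec\mu$ is not good, the set of $\nu$ for which $\vec\mu\cat\nu$ is not good is large. Let $c$ be $b$ with its set cut down by the diagonal intersection of these sets. If the empty sequence is not good, then by induction on length no sequence fitting $c$ is good. By Lemma \ref{lem:trace}, $c$ then has no extension in $D$, contrary to density.
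\end{proof}

\section{Properties of $\kappa$ in the generic extension}\label{sec:kappa}

\begin{claim}\label{cl:prikry}
\leavevmode
\begin{enumerate}
\item Let $s\cat b\in\PP_u$, and let $\dot\gamma$ name an ordinal below some fixed $\theta<\kappa$. If $s$ is nonempty, there is $c\le^*b$ such that $t\cat c$ decides $\dot\gamma$ for densely many $t\le s$.
\item Every condition has a direct extension deciding a given statement $\varphi$.
\end{enumerate}
\end{claim}
\begin{proof}
The set of conditions deciding $\varphi$ admits gluing. Indeed, shrink $X$ to a positive set on which all the $s\cat r_\nu\cat b_{\nu\up}$ decide $\varphi$ the same way, and apply Lemma \ref{lem:glue} with $\zeta=\mo(u)$. So Lemma \ref{lem:reach} gives (2) for a single block.

For (1), use \eqref{eq:factor} to view the extension as $V[H][K]$, with $H$ generic below $b$ and $K$ generic below $s$. By the single block case and $\kappa$-closure, some $c\le^*b$ decides the statement ``$t$ forces $\dot\gamma=\gamma$ over $V[\dot H]$'' for all $t\le s$ and $\gamma<\theta$. If $t\cat q\Vdash\dot\gamma=\gamma$ for some $q\le c$, then $c$ decides this statement positively, so $t\cat c\Vdash\dot\gamma=\gamma$. This proves (1).

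For (2) in general, apply (1) to the truth value of $\varphi$. By induction on the number of blocks, some $s'\le^*s$ decides whether there is $t\in\dot K$ with $t\cat c\Vdash\varphi$. Then $s'\cat c$ decides $\varphi$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $v\in\cG$, and let $v^*$ be the least inaccessible with $v\in V_{v^*}$. Then $V[G]$ and $V[G_v]$ have the same bounded subsets of $v^*$.
\end{corollary}
\begin{proof}
Factor by \eqref{eq:factor} at $v$, and let $H$ be the generic for the upper factor. All blocks occurring in that factor have critical point at least $v^*$, so its direct order is $v^*$-closed. By Claim \ref{cl:prikry}(2) it adds no bounded subset of $v^*$. A subset of $\theta<v^*$ in $V[H][G_v]$ has a name in $V[H]$ coded by a subset of $\theta\times\PP_v$, and this name is therefore in $V$.
\end{proof}

\begin{corollary}\label{cor:cardinals}
The cardinals collapsed in $V[G]$ are exactly those in the intervals $(\kappa_v,\lambda_v)$, where $v\in\cG\cup\{u\}$ and $\mo(v)>0$.
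\end{corollary}
\begin{proof}
We use induction on $\kappa$. Suppose $\mo(u)>0$. Below $\kappa$ apply the induction hypothesis and Corollary \ref{cor:local}. In particular the cardinals in $(\lambda_v,v^*)$ survive for all $v\in\cG$, and so $\kappa$ survives. Above $\kappa$ use Claim \ref{cl:cc} and Corollary \ref{cor:power}. If $\mo(u)=0$, some condition in $G$ has empty top set. Below it the forcing is the product of a $\lambda$-closed $\lambda^+$-cc Cohen forcing with a forcing of size less than $\kappa$, which is trivial or of the form $\PP_v/s$. So only the latter factor collapses cardinals.
\end{proof}

\begin{claim}\label{cl:cof}
Assume $0<o=\mo(u)<\lambda$. If $o$ is a limit ordinal, then $\cf\kappa=\cf o$ in $V[G]$. If $o$ is a successor or $\cf^Vo\ge\kappa$, then $\cf\kappa=\omega$ in $V[G]$.
\end{claim}
\begin{proof}
Take $p\in G$ whose top domain $d$ includes $[\kappa,\kappa+o)$. For $\nu\in\OB(d)$ let $x_\nu=\{\xi<o\mid\kappa+\xi\in\dom\nu\}$. Let $t(\nu)$ be the $\xi\in x_\nu$ with $\nu(\kappa+\xi)=\kappa_\nu+\mo(\nu)$, if there is one. Since $j_\xi(t)(\mc_\xi(d))=j_\xi(\xi)$, we have $\{\nu\mid t(\nu)=\xi\}\in E_\xi(d)$. So $t$ takes each value $\xi<o$ cofinally often on $\Gamma_p$.

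The set $S_\xi=\{\mu\mid t(\mu)<\xi\in x_\mu\}$ is large for $u\rs\xi$. By Claim \ref{cl:normal}(1), the set of $\nu$ such that $t(\nu)$ is defined and $S_{t(\nu)}\dn\nu$ is large for $u_\nu$ is therefore large. It includes a nonempty final segment $\Gamma$ of $\Gamma_p$. By (C2) and Claim \ref{cl:club} for $G_{u_\nu}$, if $\nu$ is a limit point of $\Gamma$ then
\begin{equation}\label{eq:types}
t(\mu)<t(\nu)\in x_\mu\quad\text{for all sufficiently large }\mu<\nu\text{ in }\Gamma .
\end{equation}
As $C$ is closed, a bounded subset of $\Gamma$ with no maximum converges to such a $\nu$.

Let $o$ be a limit ordinal, and let $\nu_\xi$ be the first member of $\Gamma$ with $t(\nu_\xi)\ge\xi$. This sequence is nondecreasing and not eventually constant. If it converged to some $\nu\in\Gamma$, then \eqref{eq:types} would give $t(\nu)>\xi$ for all $\xi<o$. So it is cofinal in $\Gamma$, and $\cf\kappa=\cf o$.

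If $o$ is a successor or $\cf^Vo\ge\kappa$, then $\sup x_\nu<o$ for all $\nu$. Choose $\nu_0<\nu_1<\dotsb$ in $\Gamma$ with $t(\nu_{n+1})\ge\sup x_{\nu_n}$. If this sequence converged to some $\nu\in\Gamma$, then \eqref{eq:types} would give $t(\nu)\le\sup x_{\nu_n}\le t(\nu_{n+1})<t(\nu)$ for large $n$. So it is cofinal, and $\cf\kappa=\omega$.
\end{proof}

For the two remaining claims we move conditions into the ultrapowers. For $\zeta<\mo(u)$ and a block $b$ of $u$ with domain $d$, put $b^\zeta=j_\zeta(b)_{\mc_\zeta(d)\up}$. For $p=s\cat b$ put
\[
j^+_\zeta(p)=(p\rs\zeta)\cat b^\zeta .
\]
This is $j_\zeta(p)$ split by $\mc_\zeta(d)$, so $j_\zeta^+(p)\le j_\zeta(p)$. By Claim \ref{cl:split}(2),(3) in $M_\zeta$, we have $c^\zeta\le^*b^\zeta$ for $c\le^*b$, and $(b_{\nu\up})^\zeta=b^\zeta$. Hence
\begin{equation}\label{eq:mono}
q\le p\quad\Longrightarrow\quad j^+_\zeta(q)\le(q\rs\zeta)\cat b^\zeta\le j^+_\zeta(p).
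\end{equation}

\begin{claim}\label{cl:regular}
If $\cf\mo(u)\ge\lambda$, then $\kappa$ is regular in $V[G]$.
\end{claim}
\begin{proof}
For a name $\dot\gamma$ of an ordinal below $\kappa$, let
\[
D(\dot\gamma)=\{p\mid j_\zeta^+(p)\Vdash j_\zeta(\dot\gamma)<\kappa\text{ for all sufficiently large }\zeta<\mo(u)\}.
\]
This set is open by \eqref{eq:mono}. It is dense, as it contains every condition deciding $\dot\gamma$. To see that it admits gluing, let $s,b,X,r_\nu$ be as in the definition, with $X\in E_\xi(d)$, and take $c$ from Lemma \ref{lem:glue}. Since $|X|<\lambda\le\cf\mo(u)$, for all sufficiently large $\zeta>\xi$ each of the conditions
\[
s\cat r_\nu\cat(b\rs\zeta)_{\nu\up}\cat b^\zeta\qquad(\nu\in X)
\]
forces $j_\zeta(\dot\gamma)<\kappa$. They are predense below $s\cat(c\rs\zeta)\cat b^\zeta$, which $j_\zeta^+(s\cat c)$ extends. So $s\cat c\in D(\dot\gamma)$.

Suppose some condition $s\cat b$ forces $\cf\kappa\le\theta<\kappa$. The lower factor in \eqref{eq:factor} has size less than $\kappa$. Collecting the values of a cofinal map which are possible over the extension by the upper factor, we see that $b$ alone forces the same for a larger $\theta<\kappa$. So let $\dot h$ name a function from $\theta$ to $\kappa$ which $b$ forces to be cofinal. By Lemma \ref{lem:reach} and $\kappa$-closure, some $c\le^*b$ lies in $D(\dot h(i))$ for all $i<\theta$. For large $\zeta$, the condition $j_\zeta^+(c)\le j_\zeta(b)$ forces that $j_\zeta(\dot h)$ is bounded by $\kappa<j_\zeta(\kappa)$. This contradicts elementarity.
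\end{proof}

\begin{claim}\label{cl:measurable}
If $\cf\mo(u)>\chi$, then $\kappa$ is measurable in $V[G]$.
\end{claim}
\begin{proof}
For each of the at most $\chi$ pairs $\seq{d,A}$ with $A\subseteq\OB(d)$ not large, choose $\xi$ with $A\notin E_\xi(d)$. Let $\rho<\mo(u)$ be above all these $\xi$. Then $u$ and $u\rs\rho$ have the same large sets, so $p\mapsto p\rs\rho$ is an isomorphism of $\PP_u$ onto $\PP_{u\rs\rho}$. Put
\[
W=\{\dot X^G\subseteq\kappa\mid j_\rho^+(p)\Vdash\kappa\in j_\rho(\dot X)\text{ for some }p\in G\}.
\]
By \eqref{eq:mono} and $j_\rho^+(p)\le j_\rho(p)$, membership in $W$ does not depend on the name, and $W$ is a proper filter containing the cobounded sets. It remains to show that every $h\colon\kappa\to\theta$ with $\theta<\kappa$ is constant on a set in $W$. For this we check that $j_\rho^+(q)$ decides $j_\rho(\dot h)(\kappa)$ for densely many $q$.

Let $p=s\cat b$. We may assume that $b$ satisfies the conclusion of Lemma \ref{lem:reduce} for the sets $D_i$ of conditions deciding $\dot h(i)$. By Claim \ref{cl:prikry}(1) in $M_\rho$, there are $t\le p\rs\rho$ and $c\le^*b^\rho$ such that $t\cat c$ decides $j_\rho(\dot h)(\kappa)$. Apply the property of $j_\rho(b)$ given by Lemma \ref{lem:reduce}, with $\nu=\mc_\rho(d)$ and $i=\kappa$. It shows that $t\cat b^\rho$ already decides $j_\rho(\dot h)(\kappa)$. Now $t=q\rs\rho$ for some $q\le p$, and $j_\rho^+(q)\le t\cat b^\rho$ by \eqref{eq:mono}.
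\end{proof}

\begin{theorem}\label{thm:exact}
Let $u$ be a system and let $G\subseteq\PP_u$ be generic. For each $v\in\cG\cup\{u\}$ with $\mo(v)>0$ the following hold in $V[G]$.
\begin{enumerate}
\item $C\cap\kappa_v$ is a club in the cardinal $\kappa_v$, $\kappa_v^+=\lambda_v$, and $2^{\kappa_v}=\chi_v$.
\item Suppose $\mo(v)<\lambda_v$. If $\mo(v)$ is a limit ordinal, then $\cf\kappa_v=\cf\mo(v)$. If it is a successor or $\cf^V\mo(v)\ge\kappa_v$, then $\cf\kappa_v=\omega$.
\item $\kappa_v$ is regular if $\cf^V\mo(v)\ge\lambda_v$, and measurable if $\cf^V\mo(v)>\chi_v$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $v=u$ combine Claims \ref{cl:club}, \ref{cl:cof}, \ref{cl:regular} and \ref{cl:measurable} with Corollaries \ref{cor:power} and \ref{cor:cardinals}. For $v\in\cG$ the same results give the assertions in $V[G_v]$. They concern only bounded subsets of $v^*$, so they hold in $V[G]$ by Corollary \ref{cor:local}.
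\end{proof}

\begin{proof}[Proof of the main theorem]
Suppose first that neither (E1) nor (E2) holds. Let $u$ be the system given by Lemma \ref{lem:system} for the parameter $\epsilon_u=\max\{\lambda,|\epsilon|\}$. This is a cardinal of cofinality at least $\lambda$, in $V$ and hence in each $M_\xi$. So the set $A$ of $\nu\in\OB(\emptyset)$ such that $\epsilon_\nu$ is a cardinal of cofinality at least $\lambda_\nu$ is large. Force with $\PP_u$ below $\seq{u,\emptyset,A}$. Then $\chi_v=\epsilon_v\ge\lambda_v$ for all $v\in\cG\cup\{u\}$.

For $v=\seq{\tau,\lambda_v,\epsilon_v,\vec e\,}\in\cG$ put $\bar\nu=\seq{\tau,\vec e\,}$ into $G^\kappa$, with $\lambda(\bar\nu)=\lambda_v$ and $\epsilon(\bar\nu)=\epsilon_v$. In the one case $\mo(v)=(\lambda_v^{++})^V\le\epsilon_v$, use $\vec e\,\rs\lambda_v$ in place of $\vec e$. Clauses (1), (2) and (9) now follow from Theorem \ref{thm:exact}(1), and clauses (3)--(6) from Theorem \ref{thm:exact}(2). Clause (7) follows from Theorem \ref{thm:exact}(3), also at the truncated points. In the situation of clause (8) we have $\chi_v\le(\lambda_v^+)^V<\cf^V\mo(v)$, so Theorem \ref{thm:exact}(3) applies again. Corollary \ref{cor:cardinals} lists the collapsed cardinals.

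If (E1) or (E2) holds, do the above with $\lambda$ in place of $\epsilon$, and then force with the collapse $\operatorname{Col}(\lambda,\epsilon)$ of the extension. The second step adds no $\kappa$-sequences. So it preserves (1)--(8), and (9) at the lower points, and it makes $|\epsilon|=\lambda=2^\kappa$.
\end{proof}

\begin{remark}\label{rem:sharp}
If $\mo(u)>0$ and $\kappa+\mo(u)\le\epsilon$, then $\kappa$ is not measurable in the extension by $\PP_u$. Indeed, by Claim \ref{cl:club} all large $v\in\cG$ satisfy $\alpha_v:=\kappa_v+\mo(v)<\epsilon_v$. For such $v$ with $\mo(v)>0$, consider the function $g_{\alpha_v}$ of $G_v$ from the proof of Corollary \ref{cor:power}. By Claim \ref{cl:club} for $G_v$, it has a restriction $h_v$ to a nonempty final segment of $C\cap\kappa_v$ on which $h_v(\kappa_w)>\alpha_w$. A normal measure on $\kappa$ would give two such systems $w,v$ with $\kappa_w<\kappa_v$ and $h_w=h_v\rs\kappa_w$. By (C2), $h_v\rs\kappa_w$ eventually agrees with the function $g_\beta$ of $G_w$, where $\beta=h_v(\kappa_w)\ne\alpha_w$. But $g_\beta$ eventually differs from $g_{\alpha_w}$, and hence from $h_w$.
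\end{remark}

\end{document}
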